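\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_c}
\begin{document}

\begin{center}
{\Large\bf Microcanonical weight of a black hole without additivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
The number of states $W$ of a black hole is determined without assuming additivity, detailed balance, time reversal or a smooth spectrum. It is assumed instead that the hole has finitely many states in any bounded range of its parameters, and that in a unitary contact with a thermometer at the Hawking temperature the mean exchange nearly vanishes while its fluctuations do not. If the mean exchange is of relative order $1/A$, then $\ln W=A/4+O(\ln A)$ for Kerr--Newman holes away from extremality. For a Schwarzschild hole all weights compatible with a given accuracy are found up to a bounded factor, and each is realized by a unitary model. A weight proportional to the area is excluded, although it can reproduce Hawking emission into vacuum.
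\end{abstract}
\bigskip

A black hole with horizon area $A$ has the thermodynamic entropy \cite{bh}
\begin{equation}
S=\frac{A}{4}
\end{equation}
in Planck units. It is usually identified with $\ln W$, where the statistical weight $W$ is the number of states in a narrow range of mass. The textbook reason for the logarithm is that a body can be divided into independent parts \cite{ll}, and a black hole cannot be so divided. On this ground Ropotenko \cite{r1} postulated a distribution quadratic in the mass and concluded that $W=A/8\pi$ and $S=2\pi W$. He later withdrew this weight, because maximizing its product with the weight of ordinary matter gives the wrong equilibrium temperature \cite{r2}. Nonadditive black hole entropies are still studied, with the growth law of $W$ taken as an input \cite{tc}. One would like to know which weights are possible when nothing is assumed about the composition of the hole.

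The closest answer is due to 't~Hooft \cite{th}. He divided the emission rate by the absorption cross section and found a level density proportional to $e^{A/4}$. His argument uses the golden rule, a smooth level density and time reversal, and the last of these has been questioned because the reverse of a black hole is a white hole \cite{he}. Other arguments use the counting of ways to build the hole \cite{zt}, random unitary dynamics \cite{bp}, or the Euclidean path integral \cite{pi}. Giddings \cite{gi} treated the relation between $\ln W$ and $A/4$ as an open question and argued that unitary evaporation may require $\ln W<A/4$. In statistical mechanics, unitarity is known to relate the drift and diffusion of energy to the slope of the level density, when this density is smooth and a Fokker--Planck approximation is made \cite{dk}.

In this paper I determine the weight from the condition that defines a contact temperature \cite{jm}: the mean exchange with a thermometer vanishes. The exponent $A/4$ is of course known. What is new is a proof that requires no individual transition rate and no regularity of the spectrum, an optimal bound on the error, and, for a Schwarzschild hole, a necessary and sufficient condition on $W$.

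It is convenient to treat first an arbitrary body. Let it have $d$ commuting conserved quantities, with orthonormal joint eigenstates $|i\rangle$ and eigenvalues $z_i\in\mathbb R^d$. We require only that each bounded set contain finitely many of the $z_i$, counted with multiplicity. The thermometer is an ordinary system, such as a set of radiation modes. Its states $|\alpha\rangle$ carry values $x_\alpha$ of the same quantities, and its ground state has $x_0=0$. A contact is a unitary operator $U$, of any strength. The probabilities $P(j\gamma|i\alpha)=|\langle j\gamma|U|i\alpha\rangle|^2$ obey
\begin{equation}\label{P}
\sum_{j,\gamma}P(j\gamma|i\alpha)=1,\qquad \sum_{i,\alpha}P(j\gamma|i\alpha)\le1 .
\end{equation}
No other property of $U$ is used, so mixtures of unitaries are also allowed. The idea of replacing detailed balance by (\ref{P}) goes back to Stueckelberg \cite{st}. In a transition the body gains $\Delta=z_j-z_i$. The total changes by $w=\Delta+x_\gamma-x_\alpha$, which allows for work done in making the contact.

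Fix $K\ge10$ and a small $\eps>0$. Write $B(z,r)$ for a closed ball. Let $s$ be a $C^2$ function on $\mathcal B=B(z_*,1/K\eps)$ with
\begin{equation}\label{s}
|\nabla s|\le K,\qquad \|\nabla^2s\|\le K\eps .
\end{equation}
Its only role is to specify the temperature and potentials of the thermometer. Divide $\mathbb R^d$ into cells of diameter at most $\eps$, and consider the cells $c\subset\mathcal B$ that contain a number $n_c>0$ of states. In each choose an eigenvalue $z_c$ and put $\theta_c=\nabla s(z_c)$. Let $\av{\cdot}$ be the average in the following experiment. The body is in the uniform mixture of the states of $c$, the thermometer is prepared independently with probabilities $e^{-\theta_c\cdot x_\alpha}/Z_c$, and $U$ is applied. We say that the body is in \emph{$(K,\eps)$-equilibrium} on $\mathcal B$ if, for all these cells and all unit vectors $v$,
\begin{gather}
|\av{\Delta}|\le K\eps,\label{E1}\\
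\av{(v\cdot\Delta)^2}\ge 1/K,\qquad \av{|\Delta|^3}\le K,\label{E2}\\
\sum_\alpha e^{-\theta_c\cdot x_\alpha+|x_\alpha|/K}\le K,\qquad \av{|w|^2}\le K\eps^4 .\label{E3}
\end{gather}
The first condition is the equilibrium itself. The second says that some exchange does take place and that it is of moderate size. The third says that the thermometer is of moderate size and that the work is negligible. Individual states need not behave thermally.

We shall show that the measure
\begin{equation}
\mu(Y)=\sum_{z_i\in Y}e^{-s(z_i)}
\end{equation}
varies slowly. Put $m_c=n_cZ_ce^{-s(z_c)}$. Since $1\le Z_c\le K$, we have $m_c\asymp\mu(c)$, where $\asymp$ means that the ratio is bounded above and below by positive constants. Constants $C$ depend only on $K$, $d$ and the test function $G$ below. The number $\kappa\le1/20K$ is a sufficiently small constant depending on $K$ and $d$, and $\eps$ is taken small in terms of all the constants. A pair $(z_0,a)$ is called admissible if $|z_0-z_*|\le1/2K\eps$ and $1\le a\le\kappa/\eps$. Then $B(z_0,8a)\subset\mathcal B$. The three lemmas that follow assume $(K,\eps)$-equilibrium.

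\medskip\noindent{\bf Lemma 1.} {\it Let $G(y)$ be Lipschitz and bounded above, with $G\ge0$ for $|y|\le3$ and $G\le0$ for $|y|\ge3$. For admissible $(z_0,a)$ put $g(z)=G((z-z_0)/a)$, and let $I$ be the set of occupied cells that meet $B(z_0,3a)$. Then}
\begin{equation}\label{main}
\sum_{c\in I}m_c\av{g(z_c+\Delta)-g(z_c)}\le\frac{C\eps}{a}\sum_{c\in I}m_c .
\end{equation}

\noindent{\it Proof.} Let $s_1$ be the linear Taylor polynomial of $s$ at $z_0$. Take a smooth cutoff $\varphi$, equal to $1$ on $B(z_0,4a)$ and to $0$ outside $B(z_0,8a)$, whose first and second derivatives are $O(1/a)$ and $O(1/a^2)$. By (\ref{s}), the function $\tilde s=s_1+\varphi\,(s-s_1)$ satisfies on all of $\mathbb R^d$
\[
\|\nabla^2\tilde s\|\le C\eps,\qquad |\nabla\tilde s-\nabla s(z_0)|\le C\kappa\le1/8K .
\]
In particular $|\nabla\tilde s|\le2K$. Put $h=e^{-\tilde s}$. For a state $i$ in a cell $c\in I$ define $r=r_{i\alpha}$ by
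\[
h(z_i+x_\alpha)=r\,e^{-s(z_c)-\theta_c\cdot x_\alpha}.
\]
Since $\tilde s=s$ near $z_c$, we have $|\ln r|\le2K\eps+\min(|x_\alpha|/4K,\,C\eps|x_\alpha|^2)$. Hence $|r-1|\le C\eps(1+|x_\alpha|^2)e^{|x_\alpha|/4K}$, and (\ref{E3}) gives
\begin{equation}\label{r}
\av{(r-1)^2}\le C\eps^2 .
\end{equation}

Let $f=\max(g,0)$. This function is bounded and vanishes outside $B(z_0,3a)$. The second relation in (\ref{P}) gives
\begin{equation}\label{col}
\sum_{j,\gamma}f(z_j)h(z_j+x_\gamma)\ge\sum_{c\in I}\,\sum_{i\in c,\,\alpha}\,\sum_{j,\gamma}P(j\gamma|i\alpha)f(z_j)h(z_j+x_\gamma).
\end{equation}
After relabelling, the left side is the finite quantity $\sum_Im_c\av{rf(z_i)}$. On the right,
\[
h(z_j+x_\gamma)\ge h(z_i+x_\alpha)(1-2K|w|),\qquad f(z_j)(1-2K|w|)\ge g(z_j)-C|w| ,
\]
so the right side is at least $\sum_Im_c\av{r\,[g(z_j)-C|w|]}$.

The Lipschitz constant of $g$ is $C/a$, and each cell of $I$ contains a point where $g\ge0$. Therefore $f(z_i)\le g(z_c)+C\eps/a$ and $g(z_j)\ge g(z_c+\Delta)-C\eps/a$. It follows that
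\[
\sum_Im_c\av{r\,[g(z_c+\Delta)-g(z_c)]}\le C\sum_Im_c\av{r\,(\eps/a+|w|)} .
\]
By the Cauchy--Schwarz inequality, (\ref{E3}) and (\ref{r}), we have $\av r\le C$ and $\av{r|w|}\le C\eps^2\le C\eps/a$. In the same way, replacing $r$ by $1$ on the left changes each average by at most $(C/a)\av{|r-1||\Delta|}\le C\eps/a$. This proves (\ref{main}). $\square$

\medskip
The function $h$ depends only on the totals of the conserved quantities. For this reason the variation of temperature from cell to cell costs only $O(\eps/a)$ in (\ref{main}). The next lemma is a version of the doubling property known for invariant measures of diffusions and random walks without drift \cite{fs}, and it uses the standard Gaussian barrier.

\medskip\noindent{\bf Lemma 2.} {\it There are constants $a_0$ and $D$ such that, for admissible $(z_0,a)$ with $a\ge a_0$,}
\begin{equation}\label{dbl}
\mu(B(z_0,3a))\le D\,\mu(B(z_0,a)).
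\end{equation}

\noindent{\it Proof.} Take $G=e^{-\lambda|y|^2}-e^{-9\lambda}$ with $\lambda=4K^2$, and put $y_c=(z_c-z_0)/a$. Then $|y_c|\le4$ on $I$. By Taylor's formula, (\ref{E1}) and (\ref{E2}),
\[
\av{g(z_c+\Delta)-g(z_c)}=\frac{e^{-\lambda|y_c|^2}}{a^2}\Big[2\lambda^2\av{(y_c\cdot\Delta)^2}-\lambda\av{|\Delta|^2}\Big]+O\Big(\frac\eps a+\frac1{a^3}\Big).
\]
The bracket is always at least $-\lambda K$. For $|y_c|\ge1/2$ it is at least $\lambda^2/2K-\lambda K\ge1$. Choose $\kappa$ small and $a_0$ large, so that the error term and the coefficient $C\eps/a$ in (\ref{main}) together stay below $e^{-16\lambda}/2a^2$. Then (\ref{main}) yields
\[
\sum_{c\in I,\ |y_c|\ge1/2}m_c\le C\sum_{c\in I,\ |y_c|<1/2}m_c .
\]
The cells of $I$ contain all states in $B(z_0,3a)$, and the cells on the right lie in $B(z_0,a)$. $\square$

\medskip
When energy is the only conserved quantity, short and long intervals can be compared without loss.

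\medskip\noindent{\bf Lemma 3.} {\it Let $d=1$ and $a=\kappa/3\eps$. There is a constant $b_0$ such that for every fixed $b\ge b_0$, with constants that may depend on $b$,}
\begin{equation}\label{loc}
\mu(B(z_*,b))\asymp a^{-1}\mu(B(z_*,a)).
\end{equation}

\noindent{\it Proof.} Write $\mu_*=\mu(B(z_*,a))$. For a point $z$ put $t=|z_c-z|$ and $\ell_c(z)=\av{|z_c-z+\Delta|}-t$. Then
\begin{equation}\label{ell}
\max(-K\eps,\ K^{-3}-2t)\le\ell_c(z)\le K\eps+C(1+t)^{-2}.
\end{equation}
The lower bounds follow from Jensen's inequality and from $\av{|\Delta|}\ge\av{\Delta^2}^2/\av{|\Delta|^3}\ge K^{-3}$. The upper bound follows from $|t+\Delta|-t\le\Delta+2(|\Delta|-t)_+$, its mirror image, and the bound on the third moment.

Apply Lemma 1 with a centre $z$ such that $|z-z_*|\le5a$, and with
\[
G=|y|+7-\sqrt{10+10y^2}.
\]
This function is concave in $|y|$, positive at $0$ and zero at $|y|=3$, so it has the required signs. The function $G-|y|$ has bounded first and second derivatives. Since $\eps\le1/a$, (\ref{main}) gives $\sum_Im_c\ell_c(z)\le(C/a)\sum_Im_c$. By two applications of Lemma 2, $\sum_Im_c\le C\mu(B(z_*,9a))\le C\mu_*$. With $\delta=K^{-3}/4$, the lower bounds in (\ref{ell}) now give
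\begin{equation}\label{up}
\sum_{|z_c-z|\le\delta}m_c\le C\mu_*/a .
\end{equation}
Covering $B(z_*,b+1)$ by such intervals proves the upper bound in (\ref{loc}).

For the lower bound use the centre $z_*$ and $G=e^{-|y|}-e^{-3}$. The function $G+|y|$ has a bounded first derivative and the Lipschitz second derivative $e^{-|y|}$. Hence, with $t_c=|z_c-z_*|$,
\[
\av{g(z_c+\Delta)-g(z_c)}\ge\frac{e^{-4}}{2Ka^2}-\frac{C}{a(1+t_c)^2}-C\Big(\frac\eps a+\frac1{a^3}\Big).
\]
For small $\kappa$ and large $a$, (\ref{main}) therefore implies
\[
\mu_*\le C\sum_Im_c\le Ca\sum_I\frac{m_c}{(1+t_c)^2}.
\]
By (\ref{up}), the cells with $t_c>b-1$ contribute at most $C\mu_*/b$ to the last expression, with $C$ independent of $b$. For large $b$ this is less than $\mu_*/2$. The remaining cells lie in $B(z_*,b)$, so $\mu_*\le Ca\,\mu(B(z_*,b))$. $\square$

\medskip
Let the body now be a black hole together with its near atmosphere, enclosed so that it has stationary states \cite{hw,gi}. The conserved quantities $X$ are the mass $M$ alone, the pair $(M,J)$, or the triple $(M,J,Q)$. Here $J$ is the angular momentum about a fixed axis and $Q$ is the charge. Omitted variables are set to zero in
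\begin{equation}
S(X)=\frac A4=\pi\Big(2M^2-Q^2+2\sqrt{M^4-M^2Q^2-J^2}\Big).
\end{equation}
Fix $\chi<1$ and let $\mathcal R$ be the region $M\ge M_0$, $J^2/M^4+Q^2/M^2\le\chi$. We suppose that it contains states of arbitrarily large mass. Near a point $X_*\in\mathcal R$ use the variables
\[
z=(M_*M,\ J,\ M_*Q),\qquad s(z)=S(X)=M_*^2\,S(z/M_*^2).
\]
The last equality is the scaling law of the area. It shows that (\ref{s}) holds whenever $\eps\ge M_*^{-2}$ and $K$ is large enough in terms of $\chi$. By the first law of black hole mechanics, a quantum with energy $\omega$, angular momentum $m$ and charge $q$ has $\theta\cdot x=(\omega-\Omega m-\Phi q)/T_H$. Thus the thermometer is prepared at the Hawking temperature and at the horizon potentials. No statistical meaning of $S$ has been used.

The accuracy is described by a nonincreasing function $\eps(M)\to0$ for which $M^2\eps(M)$ is nondecreasing and at least $1$. Our physical hypothesis is the following.

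\medskip\noindent{\bf (H)} {\it There are $K$ and $M_0$ such that, for every $X_*\in\mathcal R$, some thermometer and some contact put the hole in $(K,\eps(M_*))$-equilibrium on the ball $\mathcal B$ around $X_*$.}

\medskip
The semiclassical theory suggests (H). In that theory a bosonic mode with absorption probability $\Gamma$ and $n$ incident quanta returns on average $(1-\Gamma)n+\Gamma\bar n$ quanta, where $\bar n$ is the Planck occupation number \cite{bm}. For thermal input at $T_H$ the net number absorbed has mean zero and variance $2\Gamma\bar n(1+\bar n)$. So a suitable thermometer is a finite set of nonsuperradiant modes with $\Gamma$ bounded below, whose vectors $x$ are of order one and span $\mathbb R^d$. Corrections are expected at relative order $1/A$, which corresponds to $\eps=M^{-2}$. I do not derive this from a theory of quantum gravity, and the results hold for any $\eps(M)$ of the stated kind.

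For $d=1$ only the direction of the heat flow is needed in place of (\ref{E1}). Suppose that, with the same contact, the hole gains energy on average from the thermometer at $(1+\eps)T_H$ and loses energy at $(1-\eps)T_H$. By (\ref{E3}), these changes of temperature multiply the Gibbs probabilities by factors that obey (\ref{r}). They therefore change $\av\Delta$ by $O(\eps)$, and (\ref{E1}) follows with a larger $K$.

To define the weight, put
\[
E(X,\rho)=\{X':\ M^2(M'-M)^2+(J'-J)^2+M^2(Q'-Q)^2\le\rho^2\}.
\]
Let $W(X)$ be the number of states in $E(X,b)$, where $b$ is a fixed constant, large in terms of $K$. For a Schwarzschild hole this is the window $|M'-M|\le8\pi bT_H$.

\medskip\noindent{\bf Theorem 1.} {\it Under {\rm(H)}, uniformly in $\mathcal R$ as $M\to\infty$,}
\begin{equation}\label{T1}
\ln W(X)=\frac A4+O\Big(\int_{M_0}^M M'\eps(M')\,dM'\Big).
\end{equation}
{\it In particular $\ln W=(1+o(1))A/4$ for every $\eps(M)$, and $\ln W=A/4+O(\ln A)$ for $\eps=M^{-2}$.}

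\medskip\noindent{\it Proof.} Increase $M_0$ until $\eps(M_0)$ is small enough for the lemmas. The measure $\mu$ gives each state the weight $e^{-S}$, so it does not depend on $X_*$. Put
\[
a(M)=\frac{\kappa}{3\eps(M)},\qquad u(X)=\ln\mu\big(E(X,a(M))\big).
\]
Let $X,X'\in\mathcal R$ and $X'\in E(X,a(M)/2)$. Then $|M'/M-1|\le\kappa/6<1/100$. By the two monotonicity conditions on $\eps$, the radii $a(M)$ and $a(M')$ differ by less than three percent. Hence each of the ellipsoids $E(X,a(M))$ and $E(X',a(M'))$ lies in the other one enlarged three times. Lemma 2 gives
\begin{equation}\label{step}
u(X')\le u(X)+\ln D,\qquad u(X)\le u(X')+\ln D .
\end{equation}
Any two points of $\mathcal R$ are joined by finitely many such steps, and $u$ is finite at the position of any state. So $u$ is finite everywhere.

Join $X$ to $(M_0,0,0)$ by first scaling $J$ and $Q$ to zero and then lowering $M$. The first part takes $O(M^2\eps(M))$ steps. The second takes $O(1+\Lambda)$ steps, where $\Lambda$ is the integral in (\ref{T1}). Since $\eps$ is nonincreasing, $M^2\eps(M)=O(\Lambda)$. Thus $u(X)=O(\Lambda)$.

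Finally, apply Lemma 2 at the radii $b,3b,9b,\dots$ below $a(M)$. There are $O(\ln M)$ of them, so $\ln\mu(E(X,b))=u(X)+O(\ln M)$. Here $\ln M=O(\Lambda)$ because $\eps\ge M^{-2}$. The function $S$ varies by $O(1)$ on $E(X,b)$, so $\ln\mu(E(X,b))=\ln W(X)-A/4+O(1)$. $\square$

\medskip
For a Schwarzschild hole, with $X=M$, the possible weights can be listed completely.

\medskip\noindent{\bf Theorem 2.} {\it Under {\rm(H)} with $d=1$ there is a locally Lipschitz function $\psi$ such that}
\begin{equation}\label{T2}
\ln W(M)=4\pi M^2+\psi(M)+O(1),\qquad \psi'(M)=O(M\eps(M)).
\end{equation}
{\it Conversely, for every $\psi$ with $\psi'=O(M\eps)$ there is a quantum system that satisfies {\rm(H)}, with exact energy conservation, and has the weight {\rm(\ref{T2})}.}

\medskip\noindent{\it Proof.} Lemma 3 gives $\ln W-4\pi M^2=u(M)-\ln a(M)+O(1)$. Divide the mass axis into successive steps of length $a(M)/2M\asymp1/M\eps(M)$. By (\ref{step}), $u-\ln a$ varies by $O(1)$ on each step. Its linear interpolation between the division points is the required $\psi$.

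For the converse put $L(M)=4\pi M^2+\psi(M)-\ln M$. Starting from a large power of two, define mass levels by
\[
M_{n+1}=M_n+\omega_n,\qquad \omega_n=2^{-k}\quad\text{for}\quad2^k\le M_n<2^{k+1},
\]
so that $1\le M_n\omega_n<2$. Let $t_n=\lceil e^{L(M_{n+1})}/\omega_n\rceil$. Give level $n$ a set of $t_n$ upper states and a set of $t_{n-1}$ lower states; the first level needs no lower states. Pair the upper states of level $n$ with the lower states of level $n+1$.

At most two values of $\omega_n$ occur in and next to the ball around $M_*$. Take a thermometer whose energies are these values and $0$. Whenever $\omega_n$ is one of its energies, let $U$ exchange the vectors
\[
|\text{an upper state of level }n\rangle\,|\omega_n\rangle\ \longleftrightarrow\ |\text{its partner}\rangle\,|0\rangle ,
\]
and let $U$ fix all other basis vectors. This is an energy-conserving permutation. Take cells that contain one level each. The mean gain of mass at level $n$ is
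\begin{equation}\label{drift}
\frac{t_n\omega_ne^{-8\pi M_n\omega_n}-t_{n-1}\omega_{n-1}}{(t_n+t_{n-1})Z_c}.
\end{equation}
Now $L(M_{n+1})-L(M_n)=8\pi M_n\omega_n+O(\eps)$. Rounding changes $t_n$ by a relative amount $O(\eps)$, because $\psi=o(M^2)$. So the numerator of (\ref{drift}) is $O(\eps)\,t_{n-1}\omega_{n-1}$, which proves (\ref{E1}). Conditions (\ref{E2}) and (\ref{E3}) hold because $t_n\asymp t_{n-1}$, $M_*\omega_n\asymp1$ and $w=0$. A window with $b\ge2$ contains at least one level and at most $O(b)$ levels, and $\ln(t_n+t_{n-1})=4\pi M_n^2+\psi(M_n)+O(1)$. This gives (\ref{T2}). $\square$

\medskip
The choice $\psi=\int M\eps\,dM$ shows that the error in (\ref{T1}) cannot be reduced. For $\eps=M^{-2}$ the theorem allows $W\asymp A^\nu e^{A/4}$ with every real $\nu$. This is the form found in one-loop calculations \cite{se}. On the other hand, it forbids corrections to $\ln W$ such as $\sqrt A$ or $(\ln A)^2$ at that accuracy.

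The microcanonical distribution of the mass follows at once. The exponent in (\ref{T2}) has slope at least $4\pi M$ for large $M$. The weights of successive windows therefore grow geometrically, and the number $N(M)$ of states with mass at most $M$ satisfies $N(M)\asymp W(M)$. In the uniform mixture of all states with mass at most $M_1$,
\begin{equation}
{\rm Prob}(\text{mass}\le M)\asymp\exp\big[-4\pi(M_1^2-M^2)+\psi(M)-\psi(M_1)\big]
\end{equation}
for large $M\le M_1$. The distribution is concentrated in a layer of thickness $O(T_H)$. The nonadditive quantity $M^2$ singled out in \cite{r1} does govern it, but through the exponent.

Emission into vacuum would not have been enough for these conclusions. Consider levels of mass $n\omega$ with degeneracies $W_n$, and finitely many radiation modes whose states $\gamma$ have energies $k_\gamma\omega$ with integer $k_\gamma$. Let the hole be uniformly distributed over level $n$, with no incident radiation. Prescribed emission probabilities $p_n(\gamma)$ are produced by some energy-conserving unitary if and only if
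\begin{equation}\label{vac}
W_n\,p_n(\gamma)\le W_{n-k_\gamma}\qquad\text{for all }n,\gamma .
\end{equation}
Necessity follows by summing the second relation in (\ref{P}) over the final states of the hole. For sufficiency, work in the subspace of total energy $n\omega$ and assign the number $W_np_n(\gamma)/W_{n-k_\gamma}$ to each basis vector $|j\gamma\rangle$. These numbers lie in $[0,1]$ and sum to $W_n$. By Horn's theorem \cite{ho}, numbers in $[0,1]$ with an integer sum form the diagonal of an orthogonal projection of that rank. Any unitary on the subspace that maps the $W_n$ initial states onto the range of this projection gives the probabilities $p_n$.

In Hawking's distribution each bosonic mode has a geometric law with ratio at most the Boltzmann factor. So a state of energy $E$ has probability at most $e^{-8\pi ME}$. Transfer the exponentially small probability of $E>M/2$ to the vacuum, for which (\ref{vac}) is automatic. Take the degeneracy $\lceil2M^2\rceil$ proposed in \cite{r1}. For $M\ge1$ and $M^{-3}\le\omega\le E\le M/2$,
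\[
\frac{\lceil2(M-E)^2\rceil}{\lceil2M^2\rceil}\ge\exp\Big(-\frac{4E}M-\frac1{2M^2}\Big)\ge e^{-8\pi ME}.
\]
Thus (\ref{vac}) holds. A hole with only $A/8\pi$ states per level can reproduce the counting statistics of one emission step. It fails when radiation is sent in.

We turn to the entropy. Suppose that the thermodynamic entropy is some function $F$ of the weight, additive or not, with $F(W)=A/4+O(\ln A)$. Under (H) with $\eps=M^{-2}$, Theorem 1 gives
\begin{equation}
F(W)=\ln W+O(\ln\ln W)
\end{equation}
for the values that $W$ takes. The logarithm has been obtained without dividing the hole into parts. It also removes the difficulty with mergers raised in \cite{r1}. If two holes of area $A$ form one of area $A_f\ge2A+C\ln A$, with $C$ large enough, then (\ref{T1}) gives $W_f\ge W^2$, in agreement with the second law.

Theorem 1 also bears on the question of \cite{gi}. It is argued there that extra emission raises the equilibrium temperature, provided that absorption is not enhanced as well. No such proviso is needed for (\ref{T1}). Whatever happens to emission and absorption separately, $\ln W$ cannot differ from $A/4$ by a fixed fraction as long as (H) holds.

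The limits of the result should be kept in mind. Finiteness of the number of states, unitarity and (H) are assumptions. A constant factor in $W$ remains free, since an inert system of fixed dimension can be attached to the hole. Nearly extremal holes are not covered, and (\ref{E3}) excludes superradiant modes from the thermometer. If the enclosure admits only a finite range of masses, the lemmas still apply because they are local, and they bound the variation of $\ln W-A/4$ over that range.

Consider finally the canonical ensemble, whose partition sum converges for the weight of \cite{r1}. Our derivation did not use this ensemble for the hole. It used single contacts with a small thermometer, so the negative heat capacity played no part. If (H) holds for arbitrarily large masses, then for every temperature $T$
\begin{equation}
\sum_ie^{-M_i/T}\ge W(M)\,e^{-(M+b/M)/T}=e^{(4\pi+o(1))M^2}\to\infty .
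\end{equation}
The divergence of the canonical sum is therefore a consequence of unitarity and of equilibrium at the Hawking temperature, whatever formula is adopted for the entropy.

\end{document}
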